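# Maximizing Approximate Resilience in Monotone Boolean Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A function on the Boolean cube is $d$-resilient if it is uncorrelated with all polynomials of degree at most $d$. No monotone Boolean function is even 1-resilient. Dachman-Soled, Feldman, Tan, Wan and Wimmer (SODA 2015) discovered that a monotone function can nevertheless be close to a bounded resilient function, and that this distance governs the hardness of agnostic learning. Their strongest construction is non-explicit and misses the limit by a factor of $\log n$. Their explicit constructions guarantee only degree $2^{\Omega(\sqrt{\log n})}$, whereas the limit is of order $\sqrt n$.

In this paper, we determine the least possible distance up to a constant factor, for every number of variables $n$ and every degree $d$. We attain it with a monotone function computable in polynomial time and a resilient function that is Boolean-valued. As a consequence, we obtain the tight exponent for agnostically learning monotone juntas with statistical queries.

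## 1 Introduction

A function $g:\{-1,1\}^n\to[-1,1]$ is *$d$-resilient* if its Fourier coefficients of degree at most $d$ all vanish. Equivalently, its mean is zero and stays zero however one fixes $d$ of its inputs. Resilient functions come from cryptography [Sie84, CGH+85], and they are the standard hard instances for learning algorithms that look for low-degree correlations.

Monotone functions lie at the other extreme, because their degree-1 coefficients are their influences. For example, consider a monotone *$k$-junta*, that is, a monotone function of $k$ unknown variables out of $n$. One can find its relevant variables one at a time and learn it in time $\mathrm{poly}(n,2^k)$. However, if changing a small fraction of its values makes it resilient, then a small amount of label noise destroys this advantage.

Dachman-Soled et al. [DFT+15] therefore studied the $\ell_1$ distance from a monotone Boolean function $f$ to a bounded $d$-resilient function $g$, which we call the *witness*. Their work identifies three goals:

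- *Optimal degree:* at distance $\alpha$, the degree $d$ should be as large as possible.
- *Explicitness:* $f$ should be a concrete function of low complexity.
- *Boolean witness:* $g$ should be $\pm1$-valued, as is usual in cryptography.

**Limits of known constructions.** Building on Blum, Burch and Langford [BBL98], they proved that degree $\Omega(\alpha\sqrt n/\log n)$ is achievable, and they noted that $O(\alpha\sqrt n)$ is a limit. Their proof uses a random DNF and gives neither an explicit $f$ nor a Boolean $g$. By iterating the Tribes function, they obtained an explicit $f$ with $\alpha=o(1)$ and $d=2^{\Omega(\sqrt{\log n})}$. With a Boolean witness, they obtained $d=2^{\Omega(\sqrt{\log n}/\log\log n)}$ from a function called CycleRun. To our knowledge, these have remained the best bounds. This leaves the following question:

> *How close can a monotone function be to a $d$-resilient function, and is anything lost by requiring an explicit function and a Boolean witness?*

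### 1.1 Our Results and Contributions

We answer both parts. For $n\ge2$ and $1\le d<n$, define

$$
\beta(n,d)=\begin{cases}
d\sqrt{(\log n)/n} & \text{if } d\le\sqrt{\log n},\\
(\log n)/\sqrt n & \text{if } \sqrt{\log n}<d\le\log n,\\
\min\{1,\ d/\sqrt n\} & \text{if } d>\log n.
\end{cases}
$$

**Limit on resilience.** We first show that no monotone function gets closer than $\beta(n,d)$, up to a constant.

**Theorem 1.1 (Informal: limit on resilience).** *Every monotone Boolean function on $n$ variables is at distance $\Omega(\beta(n,d))$ from every bounded $d$-resilient function.*

For $d=o(\log n)$, this is stronger than the $\Omega(d/\sqrt n)$ limit noted in [DFT+15]. For $d=1$, it shows that their $O(\sqrt{(\log n)/n})$ bound for CycleRun is optimal.

**Constructions for small and large degree.** We match the limit with two constructions.

**Theorem 1.2 (Informal: line-based construction).** *For $d\le\sqrt{\log n}$, an explicit monotone DNF is within $O(d\sqrt{(\log n)/n})$ of a bounded $d$-resilient function.*

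**Theorem 1.3 (Informal: composed construction).** *For $d\ge\log n$, an explicit monotone function is within $O(d/\sqrt n)$ of a bounded $d$-resilient function.*

Taking $d=\lceil\log n\rceil$ in Theorem 1.3 also covers the middle range. Thus raising the degree from $\sqrt{\log n}$ to $\log n$ costs only a constant factor.

**Boolean witnesses.** Rounding the witness also costs only a constant factor. This gives our main result.

**Theorem 1.4 (Informal: all three goals at once).** *For all $1\le d<n$, an explicit monotone function differs from a Boolean $d$-resilient function on an $O(\beta(n,d))$ fraction of inputs.*

For any fixed distance, the degree for explicit functions thus improves from $2^{\Omega(\sqrt{\log n})}$ to the optimal $\Omega(\sqrt n)$. This also beats the previous non-explicit bound.

**Agnostic learning.** The main application in [DFT+15] is a statistical query lower bound of $n^{\Omega(\alpha\sqrt k/\log k)}$ for learning monotone $k$-juntas with excess error $1/2-\alpha$. We close the gap in the exponent.

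**Theorem 1.5 (Informal: learning monotone juntas).** *For $k\le n^{1/3}$ and $\alpha$ between $C(\log k)/\sqrt k$ and a small constant, this problem has statistical query complexity $n^{\Theta(\alpha\sqrt k)}$.*

### 1.2 Discussion of Our Definitions and Modeling

**Explicitness.** We call $f$ explicit if one deterministic algorithm computes $f(x)$ from $(n,d,x)$ in time $\mathrm{poly}(n)$. This requirement concerns only $f$. Our witness comes from a duality argument, and we leave open whether it can also be computed in polynomial time. We have not optimized any constants.

**Exact resilience.** The low-degree coefficients of our witnesses are exactly zero. In particular, a Boolean witness splits the cube into two $d$-wise independent sets of equal size. Theorem 1.4 says that one of these halves can be almost an upward-closed set.

### 1.3 Additional Related Work

**The spectrum of monotone functions.** Bshouty and Tamon [BT96] showed that monotone functions are concentrated on degrees $O(\sqrt n)$. Our limit uses the hypercontractive argument of Kahn, Kalai and Linial [KKL88]. Talagrand's random DNF [Tal96] has constant noise sensitivity at rate $1/\sqrt n$, as shown by Mossel and O'Donnell [MO03]. They also gave explicit functions that lose a polylogarithmic factor in the rate. We cannot afford that loss, so we include a self-contained gadget with the parameters we need.

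**Hardness amplification.** Dachman-Soled et al. [DLM+09] proved cryptographic hardness of learning monotone functions by placing a hard function on a middle slice and applying a noise-sensitive combiner. Their method builds on slice functions [Ber82] and on O'Donnell's hardness amplification [O'D04]. We use the same architecture, with a parity in place of the hard function.

**Influence of coalitions.** In collective coin flipping, "resilient" refers to functions that small coalitions can rarely influence (see, e.g., [Mek17]). That notion is different from the one studied here.

## 2 Technical Roadmap

### 2.1 Small Degree

**Correcting an approximate solution.** Suppose that $F$ is Boolean and its low-degree part $h$ has $\ell_2$ norm $\delta$. Then $F-h$ is resilient, but it may leave $[-1,1]$. One can repair this at a cost of $2^{O(d)}\delta$, as was done in [DFT+15], but the exponential factor is too large for us.

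We therefore correct in two stages. We first choose $\nu\ge|h|$ and pass to $F(1-\nu)-h$. This function is bounded wherever $\nu\le1$, and it is within $2\mathbf E\nu$ of $F$. Its remaining low-degree part is of order $\delta^2$, up to a factor $2^{O(d)}$. We then remove this second-order error exactly. The exponential factor is now harmless up to $d=\Theta(\log(1/\delta))$.

**Line-based construction.** We apply this to a DNF whose terms are lines over a finite field. It has $\delta=O((\log n)/\sqrt n)$, and its low-degree part is essentially linear. For $d\le\sqrt{\log n}$, we cancel the linear part more cheaply with a signed mixture of biased product densities, known as Riesz products.

### 2.2 Large Degree

**A warm-up.** Take majority on $2b$ bits and redefine it on the middle slice to be a parity of about $b/2$ bits. The result is still monotone. Now feed disjoint copies of this gadget into an outer function $H$. About a $1/\sqrt b$ fraction of the copies land on the slice, and we call these *live*. If $H$ becomes balanced once the other copies are fixed, then the composition is $\Omega(b)$-resilient. So we want a noise-sensitive $H$.

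**Composed construction.** Making the restricted function merely balanced would lose a logarithm. We instead make it nearly $D$-resilient for $D=\Theta(\log(1/\alpha))$, which gives total degree $\Omega(Db)$. For this, $H$ is the line-based DNF composed with a noise-sensitive gadget on $O(b)$ bits. The gadget tests whether a critical branching process survives.

### 2.3 Additional Results

**Boolean witnesses.** We make the witness dyadic and round it using the syndrome of some extra variables. Low-degree tests are independent of that syndrome.

**Limit on resilience.** A function close to a resilient one is noise sensitive. If it is monotone, its average must then rise quickly across the central layers of the cube. An increasing polynomial in $\sum_i x_i$ detects this rise.

## 3 Model and Definitions

Logarithms are base 2, and all constants are absolute. Expectations and norms refer to the uniform distribution on $\{-1,1\}^n$. A function is *Boolean* if it is $\pm1$-valued, and *bounded* if it is $[-1,1]$-valued.

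We write $f^{\le d}$ and $f^{>d}$ for the parts of the Fourier expansion of degree at most $d$ and greater than $d$. We set

$$
W^{\le d}[f]=\|f^{\le d}\|_2^2,\qquad \mathrm{Stab}_\rho[f]=\sum_S\rho^{|S|}\hat f(S)^2 .
$$

For Boolean $f$ and $\rho$-correlated $x,y$, we have $\Pr[f(x)\ne f(y)]=(1-\mathrm{Stab}_\rho[f])/2$.

The derivative $\partial_if$ is half the difference between the values of $f$ at $x_i=1$ and $x_i=-1$. For monotone Boolean $f$, it is $\{0,1\}$-valued with mean $\hat f(\{i\})$. The composition $F\circ\psi$ applies $F$ to copies of $\psi$ on disjoint variables.

**Definition 3.1 (Distance to resilience).** A function $g$ is *$d$-resilient* if $g^{\le d}=0$. For Boolean $f$, let $\mathrm{dist}_d(f)$ be the minimum of $\|f-g\|_1$ over all bounded $d$-resilient $g$.

This quantity is at most 1, is nondecreasing in $d$, and does not increase when dummy variables are added.

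**Fact 3.2 (Hypercontractivity [O'D14, Ch. 9]).** *If $p$ has degree at most $d$, then $\|p\|_2\le3^d\|p\|_1$, and $\|p\|_a\le(a-1)^{d/2}\|p\|_2$ for $a\ge2$. For every $u$ and $\rho\in[0,1]$, $\mathrm{Stab}_\rho[u]\le\|u\|_{1+\rho}^2$.*

**Fact 3.3 (Harris and Janson [AS16, Chs. 6 and 8]).** *Let $B_1,\dots,B_M$ be increasing events. The probability that none occurs is at least $\prod_i(1-\Pr[B_i])$.*

*Suppose further that $B_i$ says that all coordinates in a nonempty set $L_i$ equal 1. Then this probability is at most $e^\Delta\prod_i(1-\Pr[B_i])$, where $\Delta$ is the sum of $\Pr[B_i\cap B_j]$ over ordered pairs $i\ne j$ with $L_i\cap L_j\ne\emptyset$.*

**Fact 3.4 (Bernstein and Chebyshev [BE95]).** *If a real univariate polynomial $P$ of degree at most $d$ satisfies $|P|\le1$ on $[-1,1]$, then $|P'(0)|\le d$, and $|P(y)|\le(2|y|)^d$ for $|y|\ge1$.*

An *$\epsilon$-random restriction* $\pi$ puts each coordinate in a free set $J$ independently with probability $\epsilon$, and fixes the others uniformly. We write $H_\pi$ for the restricted function.

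**Fact 3.5 ([O'D14, Chs. 3 and 4]).** $\mathbf E_\pi W^{\le j}[H_\pi]=\sum_S\hat H(S)^2\Pr[|S\cap J|\le j]$.

## 4 Feasibility for Small Degree

### 4.1 Preliminaries: Correction Tools

The first lemma is a duality form of the conversion from spectral weight to resilience in [DFT+15]. The next two move its exponential loss to a second-order term.

**Lemma 4.1.** *For every bounded $G$, there is a bounded $d$-resilient $g$ with $\|G-g\|_\infty\le2\cdot3^d\|G^{\le d}\|_2$.*

*Proof.* Let $\theta=3^d\|G^{\le d}\|_2$. By Fact 3.2, $|\mathbf E[Gp]|\le\theta\|p\|_1$ for all $p$ of degree at most $d$. The Hahn–Banach theorem gives $h$ with $\|h\|_\infty\le\theta$ and $h^{\le d}=G^{\le d}$. Take $g=(G-h)/(1+\theta)$. ∎

**Lemma 4.2.** *Let $F$ be Boolean, let $|h|\le\nu$ pointwise, and put $R=F(1-\nu)-h$. Then*

$$
\mathrm{dist}_d(F)\le2\mathbf E\nu+4\cdot3^d\left(\|R^{\le d}\|_2+\|\nu\|_4^2\right).
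$$

*Proof.* Let $G=R\cdot\mathbf 1[\nu\le1]$. Then $G$ is bounded, and $|F-G|\le2\nu$ everywhere. Where $\nu>1$, we have $|R|\le2\nu\le2\nu^2$. Hence $\|G^{\le d}\|_2\le\|R^{\le d}\|_2+2\|\nu\|_4^2$. Apply Lemma 4.1 to $G$. ∎

**Lemma 4.3.** *If $F$ is Boolean, $D\ge0$ and $\delta^2=W^{\le3D}[F]$, then $\mathrm{dist}_D(F)\le2\delta+2^{8D+3}\delta^2$.*

*Proof.* We may assume $\delta>0$. Take $h=F^{\le D}$ and $\nu=(\delta+h^2/\delta)/2\ge|h|$. Then $\mathbf E\nu\le\delta$. By Fact 3.2, $\|h\|_8^2\le7^D\delta^2$, so $\|\nu\|_4\le7^D\delta$.

In Lemma 4.2 we have $R^{\le D}=-(F\nu)^{\le D}$. If $p$ has degree at most $D$ and $\|p\|_2=1$, then $\nu p$ has degree at most $3D$. Therefore

$$
|\mathbf E[F\nu p]|\le\delta\|\nu\|_4\|p\|_4\le49^D\delta^2 .
$$

So both $\|R^{\le D}\|_2$ and $\|\nu\|_4^2$ are at most $49^D\delta^2$. The lemma follows since $3\cdot49\le2^8$. ∎

### 4.2 Line-Based Construction

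The terms of our DNF form a polynomial design in the sense of Nisan and Wigderson [NW94].

> **Line-based function $F_r$**
>
> **Parameters:** a large integer $r$, $q=2^r$, $t=2r$, and distinct $\xi_1,\dots,\xi_t\in\mathbb F_q$.
>
> **Input:** one bit for each of the $2rq$ points of $[t]\times\mathbb F_q$.
>
> - Each pair $a,b\in\mathbb F_q$ defines a line $\{(j,a+b\xi_j):j\in[t]\}$.
> - Choose the first $M$ lines, where $M\le q^2$ is the least integer with $(1-q^{-2})^M\le1/2$.
> - Output 1 if some chosen line is *satisfied*, meaning that all its bits are 1. Otherwise output $-1$.

Each point lies on $q$ lines, and two distinct lines share at most one point. Each line is satisfied with probability $2^{-t}=q^{-2}$.

**Lemma 4.4.** *Let $K=\lfloor r/12\rfloor$, and let $\ell=\sum_u\lambda_ux_u$ be the degree-1 part of $F=F_r$. For large $r$,*

$$
0\le\lambda_u\le2/q,\qquad\|\ell\|_2^2\le8r/q,\qquad\|F^{\le K}-\ell\|_2=O(rq^{-5/8}).
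$$

*In particular, $W^{\le K}[F]\le9r/q$.*

*Proof.* **Degree 0.** In Fact 3.3, we have $\Delta\le q^2\cdot tq\cdot2q^{-4}=2t/q$. So $\Pr[F=-1]$ lies between $(1-q^{-2})/2$ and $e^{2t/q}/2$. Hence $|\mathbf EF|=O(r/q)$.

**Degree 1.** If $\partial_uF=1$, then the other $t-1$ bits of some line through $u$ are all 1. So $\lambda_u\le q\cdot2q^{-2}=2/q$. Summing the squares over $2rq$ points bounds $\|\ell\|_2^2$.

**Higher degrees.** Fix $u\ne v$ and suppose that $\partial_u\partial_vF(x)\ne0$. After setting $x_u=x_v=1$, some line through $u$ and some line through $v$ must be satisfied. A single line through both contributes probability at most $4q^{-2}$. Each of the at most $q^2$ pairs of distinct lines contributes at most $8q^{-4}$. So $\partial_u\partial_vF$ is nonzero with probability at most $12q^{-2}$, and it is bounded.

Fact 3.2 with $\rho=1/7$ now gives

$$
\sum_{S\ni u,v}7^{-(|S|-2)}\hat F(S)^2\le(12q^{-2})^{7/4}.
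$$

Summing over pairs gives $\sum_{|S|\ge2}7^{-|S|}\hat F(S)^2=O(r^2q^{-3/2})$. Since $7^K\le q^{1/4}$, the weight on degrees $2$ through $K$ is $O(r^2q^{-5/4})$. ∎

### 4.3 Analysis of the Line-Based Construction

**Theorem 4.5 (Theorem 1.2 restated).** *For $n\ge2$ and $1\le d\le\sqrt{\log n}$, there is an explicit monotone $f$ on $n$ variables with $\mathrm{dist}_d(f)=O(d\sqrt{(\log n)/n})$.*

*Proof.* We may assume that $n$ is large. Take $F=F_r$ for the largest $r$ with $2r2^r\le n$. Then $d\le2\sqrt r$ and $q=\Omega(n/\log n)$. Put $s_0=\sqrt q/100$ and $\mu=d/s_0$. It suffices to show that $\mathrm{dist}_d(F)=O(\mu)$.

**Cancelling the linear part.** By Fact 3.4, $|P'(0)|\le\mu\max_{|s|\le s_0}|P(s)|$ for polynomials of degree at most $d$. By finite-dimensional duality, there are finitely many points $s_i\in[-s_0,s_0]$ and reals $c_i$ such that, for all these polynomials,

$$
\sum_ic_iP(s_i)=P'(0),\qquad\sum_i|c_i|\le\mu .
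$$

Let $\Pi_s=\prod_u(1+s\lambda_ux_u)$. For $|s|\le s_0$, it is nonnegative and has mean 1. Its degree-$j$ part is $s^j$ times a fixed function. Define

$$
h=\sum_ic_i\Pi_{s_i},\qquad\nu=\sum_i|c_i|\Pi_{s_i}.
$$

Then $h^{\le d}=\ell$, $|h|\le\nu$ and $\mathbf E\nu\le\mu$.

**Bounding the remaining error.** For $|s|\le s_0$, we have $s^2\|\ell\|_2^2\le8r/10^4$. By independence,

$$
\|\Pi_{2s}\|_2^2\le e^{4s^2\|\ell\|_2^2}\le q^{1/200},\qquad\|\Pi_s\|_4^4\le e^{7s^2\|\ell\|_2^2}\le q^{1/100}.
$$

Let $K'=\lfloor r/24\rfloor$, so that $K'+d\le K$. Since $\|\Pi_s^{>K'}\|_2\le2^{-K'}\|\Pi_{2s}\|_2$, we obtain

$$
\|\nu\|_2\le\|\nu\|_4\le\mu q^{1/400},\qquad\|\nu^{>K'}\|_2\le2\mu q^{1/400-1/24}.
$$

Let $p$ have degree at most $d$ and $\|p\|_2=1$. Splitting $\nu$ at degree $K'$ gives

$$
\begin{aligned}
|\mathbf E[F\nu p]|&\le\|F^{\le K}\|_2\,\|\nu^{\le K'}\|_4\,\|p\|_4+\|\nu^{>K'}\|_2\\
&\le3\sqrt{r/q}\cdot3^{K/2}\mu q^{1/400}+2\mu q^{1/400-1/24}=O(\mu q^{-1/30}),
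\end{aligned}
$$

where we used $3^{K/2}\le q^{1/12}$.

In Lemma 4.2 we have $R^{\le d}=(F^{\le d}-\ell)-(F\nu)^{\le d}$. By Lemma 4.4 and $\mu\ge q^{-1/2}$, the first term also has norm $O(\mu q^{-1/30})$. The same bound holds for $\|\nu\|_4^2\le\mu^2q^{1/200}$. Finally, $3^d=q^{o(1)}$, so Lemma 4.2 gives $\mathrm{dist}_d(F)\le3\mu$. ∎

## 5 Feasibility for Large Degree

### 5.1 Composed Construction

**Theorem 5.1 (Theorem 1.3 restated).** *For $n\ge2$ and $d\ge\log n$, there is an explicit monotone $f$ on $n$ variables with $\mathrm{dist}_d(f)=O(d/\sqrt n)$.*

We use two gadgets.

**Lemma 5.2 (Slice gadget).** *For every odd $b$, there are a polynomial-time computable monotone Boolean function $\sigma_b$ on $2b$ variables and a number $\epsilon\ge1/(6\sqrt b)$ with the following property. For every Boolean $H$, every integer $D\ge0$ and every $d<(D+1)b/4$,*

$$
\mathrm{dist}_d(H\circ\sigma_b)\le\mathbf E_\pi\,\mathrm{dist}_D(H_\pi),
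$$

*where $\pi$ is an $\epsilon$-random restriction.*

**Lemma 5.3 (Path gadget).** *For every $\epsilon\in(0,1]$, there is a monotone Boolean function $\psi$ on $O(\epsilon^{-2})$ variables with $\mathbf E\psi=0$ and $\mathrm{Stab}_{1-\epsilon}[\psi]\le2^{-26}$. It can be constructed and evaluated in time $\mathrm{poly}(1/\epsilon)$.*

We first derive the theorem from these lemmas, and prove them in Sections 5.2 and 5.3.

> **Composed function**
>
> **Parameters:** a large integer $r$ and an odd integer $b$.
>
> - Let $\psi$ be the path gadget for the rate $1/(6\sqrt b)$.
> - Let $H=F_r\circ\psi$, and output $f=H\circ\sigma_b$.

This function is monotone and has $O(rqb^2)$ variables, where $q=2^r$.

*Proof of Theorem 5.1.* **Spectrum after restriction.** Since $\mathbf E\psi=0$, a set $S$ drawn with probability $\hat H(S)^2$ can be generated in two steps. First draw $U$ with probability $\hat F_r(U)^2$. Then, for each $u\in U$, independently draw $S_u$ with probability $\hat\psi(S_u)^2$ inside the $u$-th copy of $\psi$. The set $S$ is the union of the $S_u$.

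Let $\pi$ be the restriction of Lemma 5.2, with free set $J$. Given $U$, the sets $S_u$ miss $J$ independently, each with probability $\mathrm{Stab}_{1-\epsilon}[\psi]\le2^{-26}$.

Put $K=\lfloor r/12\rfloor$ and $D=\lfloor r/100\rfloor$, so that $3D\le K/2$. Suppose that $|U|>K$, and fix $K+1$ of its elements. If $|S\cap J|\le3D$, then at least half of the corresponding sets miss $J$. This has probability at most

$$
2^{K+1}\cdot2^{-13(K+1)}\le1/q .
$$

By Fact 3.5 and Lemma 4.4,

$$
\mathbf E_\pi W^{\le3D}[H_\pi]\le W^{\le K}[F_r]+1/q\le10r/q .
$$

**Correction.** Apply Lemma 4.3 to each $H_\pi$ and use Jensen's inequality. For $r$ larger than a constant $r_0$,

$$
\mathbf E_\pi\,\mathrm{dist}_D(H_\pi)\le2\sqrt{10r/q}+8q^{0.08}\cdot10r/q\le7\sqrt{r/q}.
$$

Since $D+1>r/100$, Lemma 5.2 gives

$$
\mathrm{dist}_d(f)\le7\sqrt{r/q}\qquad\text{whenever }d\le rb/400. \tag{1}
$$

**Choice of parameters.** We may assume that $n$ is large. Given $r\le d$, let $b$ be the least odd integer that is at least $400d/r$. Then $b\le402d/r$. So $f$ has at most $C_1d^22^r/r$ variables, for a constant $C_1>1$.

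Choose the largest $r>r_0$ with $2^r/r\le n/(C_1d^2)$. If there is none, then $d/\sqrt n=\Omega(1)$ and the theorem is trivial. Otherwise, $2^r/r\le n/\log^2n$ forces $r\le\log n\le d$, so $f$ has at most $n$ variables. By maximality, $r/q\le2C_1d^2/n$, and (1) gives the claimed distance.

All three components can be constructed and evaluated in time $\mathrm{poly}(n)$. ∎

### 5.2 The Slice Gadget

> **Slice gadget $\sigma_b$**
>
> **Input:** $y,z\in\{-1,1\}^b$.
>
> - Let $v_i=(y_i+z_i)/2$ and $P=\{i:v_i=0\}$.
> - If $\sum_iv_i\ne0$, output its sign. Otherwise output $\prod_{i\in P}y_i$.

*Proof of Lemma 5.2.* The gadget is monotone because the middle slice is an antichain. Call an input *live* if $\sum_iv_i=0$ and $|P|\ge b/4$. Let $\epsilon$ be the probability of this event.

The middle slice has probability $\binom{2b}b4^{-b}\ge1/(2\sqrt b)$. On the slice, $|P|\le b$ has mean $b^2/(2b-1)\ge b/2$. So $|P|\ge b/4$ with conditional probability at least $1/3$, and $\epsilon\ge1/(6\sqrt b)$.

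Given $v$, the bits $(y_i)_{i\in P}$ are independent and uniform. On the slice, $P$ is nonempty because $b$ is odd, so the output is unbiased given $v$. Off the slice, the output is unbiased by symmetry. In particular, it is unbiased given that the input is not live.

Now consider the blocks of $H\circ\sigma_b$. Leave free each input of $H$ whose block is live, and fix the other inputs to the outputs of their gadgets. This defines an $\epsilon$-random restriction $\pi$. For each $\pi$, choose an optimal $D$-resilient witness $g_\pi$ for $H_\pi$. Let $g$ be $g_\pi$ evaluated on the outputs of the live blocks.

Condition on the vector $v$ of every block and on the entire contents of the blocks that are not live. This fixes $\pi$. The remaining randomness consists of the independent uniform bits $y_i$, $i\in P$, of the live blocks. The live outputs are parities of disjoint sets of these bits, each of size at least $b/4$. They are therefore independent and uniform, which gives

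$$
\|H\circ\sigma_b-g\|_1=\mathbf E_\pi\,\mathrm{dist}_D(H_\pi).
$$

Under the same conditioning, $g$ is a linear combination of parities of at least $(D+1)b/4$ remaining bits. A parity of at most $d$ original variables becomes, up to sign, a parity of at most $d$ remaining bits. The two are orthogonal, so $g$ is $d$-resilient. ∎

### 5.3 The Path Gadget

> **Path function $\phi$**
>
> **Parameters:** the least power of two $Q=2^w$ with $Q\ge10^8/\epsilon$, together with $R=\lfloor Q/(10^4w)\rfloor$ and $T=12R$. Fix distinct $\zeta_1,\dots,\zeta_w\in\mathbb F_Q$ and a set $\mathcal R\subseteq\mathbb F_Q$ of size $R$.
>
> **Input:** bits $x_{i,j,a}$ for $i\in[T]$, $j\in[w]$ and $a\in\mathbb F_Q$.
>
> - A *path* is a sequence $(a_{-1},a_0,\dots,a_T)$ over $\mathbb F_Q$ with $a_{-1}=0$ and $a_0\in\mathcal R$.
> - In layer $i$, the path uses the $w$ bits $x_{i,j,\,a_i+a_{i-1}\zeta_j+a_{i-2}\zeta_j^2}$, $j\in[w]$. It is *open* if all $wT$ bits that it uses are 1.
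> - Output 1 if some path is open, and $-1$ otherwise.

The function $\phi$ is monotone and has $wTQ\le Q^2$ variables. It is computed by a reachability search over the states $(i,a_{i-1},a_i)$. Our parameters satisfy

$$
R\ge400,\qquad16wT/Q\le0.02,\qquad\epsilon wR\ge5000. \tag{2}
$$

Let $Z(x)$ be the number of open paths, so that $\mathbf EZ=RQ^T2^{-wT}=R$. For $\theta$-correlated $x,y$, put $M(\theta)=\mathbf E[Z(x)Z(y)]/R^2$.

**Claim 5.4.** $\Pr[Z=0]\ge1/2$.

**Claim 5.5.** *$M(1)\le38$, and $M(\theta)\le1+1/16$ for $0\le\theta\le1-\epsilon$.*

We use the claims first and prove them afterwards.

*Proof of Lemma 5.3.* Let $x,y$ be $\rho$-correlated, where $\rho=1-\epsilon$. Put $Y(x)=\mathbf E[Z(y)\mid x]$. Then $\mathbf EY=R$ and $\mathbf EY^2=R^2M(\rho^2)$, so $\|Y-R\|_2\le R/4$. By Claim 5.4 and Cauchy–Schwarz,

$$
\frac R4\le\mathbf E\big[Y\,\mathbf 1_{Z(x)=0}\big]=\mathbf E\big[Z(y)\,\mathbf 1_{Z(x)=0}\big]\le\sqrt{38}\,R\,\sqrt{\Pr[\phi(x)\ne\phi(y)]}.
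$$

Hence $\Pr[\phi(x)\ne\phi(y)]\ge1/608$.

To obtain mean zero, define $\psi_0(x,x',u)=\mathrm{Maj}(\phi(x),-\phi(-x'),u)$. This function is monotone. The map $(x,x',u)\mapsto(-x',-x,-u)$ negates it, so $\mathbf E\psi_0=0$.

Under noise, the second argument is unchanged with probability at least $1/2$. Given this, both copies of $u$ are opposite to it with probability $(1+\rho)/4\ge1/4$. In that case the first argument determines the output. So $\psi_0$ changes with probability at least $1/4864$, and $\mathrm{Stab}_\rho[\psi_0]\le1-1/2432$.

Applying three-bit majority to disjoint copies of a mean-zero function preserves the mean and maps its stability $s$ to $(3s+s^3)/4$. This map is increasing, and its iterates tend to zero on $[0,1)$. A constant number of applications gives $\psi$. ∎

*Proof of Claim 5.4.* We follow the classical survival estimate for critical branching processes. Let $p_j$ be the largest probability, over states with $j$ layers remaining, of an open continuation to the end. Thus $p_0=1$.

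With $j+1$ layers remaining, this event is a union of $Q$ increasing events, one for each next symbol. Each has probability at most $p_j/Q$, since different layers use different bits. By Fact 3.3 and the Bonferroni inequalities,

$$
p_{j+1}\le1-(1-p_j/Q)^Q\le p_j-\binom Q2\frac{p_j^2}{Q^2}+\binom Q3\frac{p_j^3}{Q^3}\le p_j-\frac{p_j^2}6 .
$$

So $1/p_{j+1}\ge1/p_j+1/6$, which gives $p_T\le6/T$. A union bound over $\mathcal R$ gives $\Pr[Z>0]\le6R/T=1/2$. ∎

*Proof of Claim 5.5.* Suppose that two paths share $N$ bits. The first is open in $x$ and the second in $y$ with probability $4^{-wT}(1+\theta)^N$. Thus $M(\theta)=\mathbf E(1+\theta)^N$ for two independent uniform paths.

Let $e_i$ be the difference of their $i$-th symbols. Then $e_{-1}=0$, $\Pr[e_0=0]=1/R$, and $e_1,\dots,e_T$ are uniform and independent of each other and of $e_0$. In layer $i$ the paths share $N(e_{i-2},e_{i-1},e_i)$ bits, where

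$$
N(e,e',e'')=\#\{j\in[w]:e''+e'\zeta_j+e\zeta_j^2=0\}.
$$

Define $V_0=1$ and

$$
V_{i+1}(e,e')=\mathbf E_{e''}\big[(1+\theta)^{N(e,e',e'')}\,V_i(e',e'')\big].
$$

Then $M(\theta)=\mathbf E\,V_T(0,e_0)$. We track three quantities:

$$
A_i=\max_{e'\ne0}V_i(e,e'),\qquad B_i=\max_{e\ne0}V_i(e,0),\qquad\Gamma_i=V_i(0,0).
$$

If $(e,e')\ne(0,0)$, then $N(e,e',e'')\le2$, and its mean over $e''$ is $w/Q$. So the factor $(1+\theta)^{N(e,e',e'')}$ is at most 4 and has mean at most $1+2w/Q$. If $(e,e')=(0,0)$, the factor is $(1+\theta)^w$ when $e''=0$ and is 1 otherwise. Separating the case $e''=0$, and writing $\kappa=((1+\theta)/2)^w\le1$, we get

$$
\begin{aligned}
A_{i+1}&\le(1+2w/Q)A_i+4B_i/Q,\\
B_{i+1}&\le(1+2w/Q)A_i+4\Gamma_i/Q,\\
\Gamma_{i+1}&\le A_i+\kappa\Gamma_i .
\end{aligned}
$$

We claim that $A_i\le1+16wi/Q\le2$ for all $i\le T$. Suppose this holds up to some $i<T$. Then $\Gamma_j\le1+2j\le3T$ for $j\le i+1$. By (2), also $B_j\le2+16wT/Q\le3$ for these $j$. Hence $A_{i+1}\le A_i+16w/Q$, which completes the induction.

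We now have $M(\theta)\le A_T+\Gamma_T/R$ and $\Gamma_T\le1+2\sum_{j<T}\kappa^j$. For $\theta=1$, this gives $M(1)\le2+3T/R=38$.

For $\theta\le1-\epsilon$, we have $\kappa\le1/(1+\epsilon w/2)$, so $\Gamma_T\le3+4/(\epsilon w)$. By (2),

$$
M(\theta)-1\le\frac{16wT}Q+\frac3R+\frac4{\epsilon wR}<\frac1{16}.\qquad∎
$$

### 5.4 Boolean Witnesses

**Theorem 5.6 (Theorem 1.4 restated).** *For $n\ge2$ and $1\le d<n$, there are an explicit monotone $f$ and a Boolean $d$-resilient $G$ on $n$ variables with $\Pr[f\ne G]=O(\beta(n,d))$.*

The proof uses the following lemma.

**Lemma 5.7.** *Let $f$ be Boolean on $n\ge d$ variables. After adding $10n$ dummy variables to $f$, there is a Boolean $d$-resilient $G$ with $\|f-G\|_1\le\mathrm{dist}_d(f)+2^{1-n}$.*

*Proof of Theorem 5.6.* Let $n'=\lfloor n/11\rfloor$. If $n'\le d$, then $\beta(n,d)=\Omega(1)$. In this case, take any dictator function for $f$ and the parity of all variables for $G$.

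Otherwise, Theorems 4.5 and 5.1 give an explicit $f$ on $n'$ variables with $\mathrm{dist}_d(f)=O(\beta(n',d))$. In the middle range, we apply Theorem 5.1 with degree $\lceil\log n'\rceil$. Both $\beta(n',d)$ and $2^{1-n'}$ are $O(\beta(n,d))$. Apply Lemma 5.7 and pad to $n$ variables. ∎

*Proof of Lemma 5.7.* **A dyadic witness.** Let $g$ be an optimal witness. Round $(1-2^{-n})g$ to multiples of $2^{-2n-1}$, obtaining $g_1=(1-2^{-n})g+e$ with $\|e\|_\infty\le2^{-2n-1}$. Put

$$
g_2=g_1^{>d}=(1-2^{-n})g+e^{>d}.
$$

Bounding each Fourier coefficient of $e$ gives $\|e^{>d}\|_\infty\le2^{-n-1}$. So $g_2$ is bounded and $d$-resilient, and $\|g_2-g\|_\infty\le2^{1-n}$. The Fourier coefficients of $g_1$ are multiples of $2^{-3n-1}$, and hence so are the values of $g_2$.

**Rounding.** We use a linear resilient function, as in [CGH+85]. There is a $(3n+2)\times10n$ matrix $A$ over $\mathbb F_2$ such that every nontrivial combination of its rows has weight greater than $d$. Indeed, a random matrix fails with probability at most $2^{3n+2}(10e)^n2^{-10n}<1$.

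Identify the new variables with $y\in\mathbb F_2^{10n}$. The rows of $A$ together with any $d$ unit vectors are linearly independent. So $Ay$ is uniform and independent of any $d$ coordinates of $y$. Read $Ay$ as an integer $U(y)\in[0,2^{3n+2})$, and set

$$
G(x,y)=1\iff U(y)<2^{3n+1}(1+g_2(x)).
$$

Then $\mathbf E_yG(x,y)=g_2(x)$, even after conditioning on any $d$ coordinates of $y$. Hence $G$ is $d$-resilient. Finally, $\|f-G\|_1=1-\mathbf E[fg_2]=\|f-g_2\|_1$. ∎

## 6 Bounds on Resilience and Learning

### 6.1 Limit on Resilience

**Theorem 6.1 (Theorem 1.1 restated).** *For $n\ge2$ and $1\le d<n$, every monotone Boolean $f$ on $n$ variables has $\mathrm{dist}_d(f)=\Omega(\beta(n,d))$.*

Let $s(x)=\sum_ix_i/\sqrt n$. Layer $j$ consists of the inputs with $j$ ones, and $s$ takes the value $s_j=(2j-n)/\sqrt n$ on it. Let $m_j$ be the average of $f$ on layer $j$, and put $\Delta_j=m_{j+1}-m_j$.

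Call an edge of the cube *cut* if $f$ differs on its endpoints. By monotonicity, exactly a $\Delta_j/2$ fraction of the edges between layers $j$ and $j+1$ are cut. In particular, $\Delta_j\ge0$. Call $j$ and these edges *central* if $|s_j|,|s_{j+1}|\le20$.

**Lemma 6.2.** *If $D\ge1$ and $W^{\le D}[f]\le1/2$, then $\sum_{j\text{ central}}\Delta_j\ge0.4D/\sqrt n$.*

**Lemma 6.3.** *For $L\ge1$, there are a number $B$ with $1\le B\le6\max\{1,L/d\}$ and an odd nondecreasing polynomial $p$ of degree at most $d$ such that*

$$
p(1)\ge0.4,\qquad|p(t)|\le2B\ \text{ for }|t|\le L,\qquad|p(t)|\le2Be^{2|t|}\ \text{ for }|t|>L.
$$

We prove the theorem and then the two lemmas.

*Proof of Theorem 6.1.* A monotone Boolean function has a nonzero coefficient of degree 0 or 1, so its distance is positive. We may therefore assume that $n$ is large. Let $g$ be an optimal witness, $h=f-g$ and $\alpha=\|h\|_1$. We may also assume $\alpha\le1/4$. Since $|h|\le2$,

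$$
W^{\le d}[f]=W^{\le d}[h]\le2\alpha\le1/2 .
$$

**Little weight on low degrees.** Let $D=\max\{d,\lfloor(\log n)/20\rfloor\}$. We show that $W^{\le D}[f]\le1/2$. Only the case $D>d$ needs an argument. There we may assume $\alpha\le(\log n)/\sqrt n$, since otherwise the theorem holds.

Apply Fact 3.2 with $\rho=1/3$ to each $\partial_if$, and then use Hölder's inequality:

$$
\sum_{S\ne\emptyset}3^{-|S|}\hat f(S)^2\le\sum_i\hat f(\{i\})^{3/2}\le n^{1/4}(2\alpha)^{3/4}\le n^{-1/8}(2\log n)^{3/4}.
$$

Since $3^D\le n^{0.08}$ and $|\hat f(\emptyset)|\le\alpha$, we get $W^{\le D}[f]=o(1)$.

**Correlation with the test polynomial.** Take $p$ from Lemma 6.3 with $L=2\sqrt{\log n}$. As $\mathbf Ep(s)=0$, summation by parts gives

$$
\mathbf E[f\,p(s)]=\sum_j\Delta_j\,\mathbf E\big[p(s)\,\mathbf 1_{s>s_j}\big].
$$

The polynomial $p$ is odd and nondecreasing, and $s$ is symmetric. So every expectation on the right is nonnegative. For central $j$, it is at least $0.4\Pr[s>20]$, which is $\Omega(1)$ by the central limit theorem. Lemma 6.2 now yields

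$$
\mathbf E[f\,p(s)]=\Omega(D/\sqrt n). \tag{3}
$$

On the other hand, $p(s(x))$ has degree at most $d$ in $x$, so it is orthogonal to $g$. We have the standard bounds $\mathbf Ee^{4|s|}\le2e^8$ and $\Pr[|s|>L]\le2e^{-L^2/2}$. By Cauchy–Schwarz,

$$
\mathbf E[f\,p(s)]=\mathbf E[h\,p(s)]\le2B\alpha+4B\,\mathbf E\big[e^{2|s|}\mathbf 1_{|s|>L}\big]\le2B\alpha+O(B/n). \tag{4}
$$

Since $B=O(\sqrt{\log n})$, the last term of (4) is negligible compared with (3). Therefore

$$
\alpha=\Omega\!\left(\frac D{B\sqrt n}\right)=\Omega\!\left(\frac{d+\log n}{\sqrt n}\cdot\min\Big\{1,\frac d{\sqrt{\log n}}\Big\}\right)=\Omega(\beta(n,d)).\qquad∎
$$

*Proof of Lemma 6.2.* Start from a uniform $x$ and flip each coordinate independently with probability $1/(2D)$. We have $\mathrm{Stab}_{1-1/D}[f]\le1/2+1/(2e)$. So the value of $f$ changes with probability at least $0.15$.

Perform the flips one at a time, in coordinate order. Given the flipped set, the change in $s$ along this walk is $2/\sqrt n$ times a partial sum of independent signs. By Kolmogorov's inequality, this change ever exceeds 10 in absolute value with probability at most $0.04$. By Chebyshev's inequality, $|s(x)|>10$ with probability at most $0.01$. So the walk crosses a central cut edge with probability at least $0.1$.

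Given that coordinate $i$ is flipped, the edge crossed in that step is uniform among the edges in direction $i$. A uniform edge of the cube joins layers $j$ and $j+1$ with probability $\binom{n-1}j2^{-(n-1)}\le1/\sqrt n$. Counting the expected number of central cut edges crossed gives

$$
0.1\le\frac n{2D}\cdot\frac1{\sqrt n}\sum_{j\text{ central}}\frac{\Delta_j}2 .\qquad∎
$$

*Proof of Lemma 6.3.* Let $a$ be the largest odd integer that is at most $\min\{(d+1)/2,L\}$. Then $a\ge\min\{d,L\}/6$, so $B=L/a$ lies in the required range. Since $a$ is odd, $\sin(a\arcsin y)$ is, up to sign, the Chebyshev polynomial of degree $a$. Hence

$$
u(t)=\frac Bt\,\sin\big(a\arcsin(t/L)\big)
$$

extends to an even polynomial of degree $a-1$. Let $p(t)=\int_0^tu(y)^2\,dy$. It is odd and nondecreasing, and has degree $2a-1\le d$.

For $|t|\le L$, the inequality $|\sin a\theta|\le a|\sin\theta|$ gives $|u(t)|\le\min\{1,B/|t|\}$. Thus $|p(t)|\le2B$ on this interval.

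For $0<t\le B$, the angle $a\arcsin(t/L)$ lies between $t/B$ and $\pi/2$. So $u(t)\ge2/\pi$, and $p(1)\ge4/\pi^2>0.4$.

For $|t|>L$, Fact 3.4 and the inequality $2y\le e^y$ give

$$
|p(t)|\le2B(2|t|/L)^{2a}\le2Be^{2a|t|/L}\le2Be^{2|t|}.\qquad∎
$$

### 6.2 Agnostic Learning of Monotone Juntas

In this model, examples $(x,y)$ have uniform $x\in\{-1,1\}^n$ and arbitrarily distributed labels $y\in\{-1,1\}$. A statistical query returns the expectation of a bounded function of $(x,y)$ up to a tolerance $\tau$. The *complexity* of a learner is the maximum of its running time and $1/\tau$. It has *excess error* $\gamma$ if, with probability at least $2/3$, its hypothesis errs by at most $\gamma$ more than the best function in the class.

We use two published results.

- For Boolean $f$, the minimum of $\|f-p\|_1$ over polynomials of degree at most $d$ equals $1-\mathrm{dist}_d(f)$ [DFT+15].
- If this minimum is at most $\Delta$ throughout a class, then polynomial regression achieves excess error $\Delta/2+\eta$ with complexity $\mathrm{poly}(n^d,1/\eta)$. This is due to Kalai et al. [KKMS08], and is stated for statistical queries in [DFT+15].

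**Theorem 6.4 (Theorem 1.5 restated).** *There are constants $c,C>0$ such that, for $2\le k\le n^{1/3}$ and $C(\log k)/\sqrt k\le\alpha\le c$, learning monotone $k$-juntas with excess error $1/2-\alpha$ has complexity $n^{\Theta(\alpha\sqrt k)}$.*

*Proof.* **Upper bound.** By Theorem 6.1, for some $d=O(\alpha\sqrt k)$, every monotone function of $k$ variables has $\mathrm{dist}_d\ge4\alpha$. Apply the two results above with $\Delta=1-4\alpha$ and $\eta=\alpha$.

**Lower bound.** We follow the reduction of [DFT+15], with the counting argument of [Szö09]. Theorem 5.6 gives, for some $d=\Omega(\alpha\sqrt k)$ with $1\le d<k$, a monotone $f$ and a Boolean $d$-resilient $G$ on $k$ variables with $\Pr[f\ne G]\le\alpha/2$.

Choose a prime $p\in[n^{2/3}/2,\,n^{2/3}]$, and identify $[k]\times\mathbb F_p$ with a subset of the variables. Each polynomial of degree at most $d$ over $\mathbb F_p$ selects $k$ variables through its graph on $[k]$. Two such sets share at most $d$ variables. Since $G$ is $d$-resilient, its $M=p^{d+1}$ copies on these sets are orthonormal.

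Suppose that the labels are given by one of these copies. Some monotone junta has error at most $\alpha/2$, so a successful hypothesis must have correlation at least $\alpha$ with the copy.

Fix the learner's coins. Write each query as $u(x)+y\,v(x)$ with $|v|\le1$, and answer it with $\mathbf Eu$. By Bessel's inequality, this answer is invalid for at most $\tau^{-2}$ copies. Likewise, the final hypothesis has correlation at least $\alpha$ with at most $\alpha^{-2}$ copies.

Averaging over the coins, a learner making $T$ queries must satisfy $T\tau^{-2}+\alpha^{-2}\ge2M/3$. Since $\alpha^{-2}\le k\le M/3$, its complexity is at least $(M/3)^{1/3}=n^{\Omega(\alpha\sqrt k)}$. ∎
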